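# Short Frege proofs of the Kneser–Lovász formulas from one instance of the pigeonhole principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Istrate and Crăciun proved that the Kneser–Lovász tautologies have polynomial-size Frege proofs for $k=2$ and polynomial-size extended Frege proofs for $k=3$. We prove both statements by a single substitution into the pigeonhole principle. We set aside the centres of the star-shaped colour classes, cut the remaining points into blocks of constant size, and observe that different blocks use different colours. The same argument gives polynomial-size Frege proofs for every fixed $k$.

## 1. Introduction

Fix $k\ge2$, let $n\ge 2k$, and put $m=n-2k+1$. A colouring of the $k$-subsets of $[n]$ is *proper* if disjoint sets get different colours. Lovász [10] proved that there is no proper colouring with $m$ colours.

Take a variable $X_{A,l}$ for each $k$-set $A\subseteq[n]$ and each colour $l\in[m]$. The tautology $\mathrm{Kneser}_{k,n}$ says that the following clauses are contradictory:

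$$X_{A,1}\vee\dots\vee X_{A,m}\qquad\text{for each }A,\tag{K1}$$

$$\neg X_{A,l}\vee\neg X_{B,l}\qquad\text{for disjoint }A,B\text{ and each }l.\tag{K2}$$

For $k=1$ the same definition gives the pigeonhole principle $\mathrm{PHP}^n_{n-1}$.

**Theorem 1.** For every fixed $k$, the formulas $\mathrm{Kneser}_{k,n}$ have Frege proofs of size polynomial in $n$.

### Previous results

The main theorem of Istrate and Crăciun [7, Theorem 5] gives polynomial-size Frege proofs for $k=2$ and polynomial-size extended Frege proofs for $k=3$. It is stated with an extra "onto" hypothesis, so it follows from Theorem 1 by weakening. Their proof for $k=2$ formalizes a chain of inequalities between sizes of colour classes. For $k=3$ they formalize a ten-case lemma of Garey and Johnson [3] and then induct on $n$. They ask whether $k=3$ has polynomial-size Frege proofs.

The simplest earlier argument I know is due to Aisenberg, Bonet, Buss, Crăciun and Istrate [1]. It shows, by counting inside the proof system, that some colour class has a common point. It then deletes that colour and that point, renumbers, and repeats. For every fixed $k$ this gives polynomial-size extended Frege proofs. A version with $O(\log n)$ rounds gives quasi-polynomial-size Frege proofs. Both versions use Lovász's theorem for finitely many base cases, and neither recovers the polynomial Frege bound for $k=2$.

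Istrate, Bonchiş and Crăciun [6] extend the quasi-polynomial bound to Schrijver's formulas. Corollary 1 of their arXiv version also asserts a polynomial bound. It is deduced from a result on $(N-j)$-colourability of $N$-vertex graphs for fixed $j$. Here, however, $N$ counts $k$-sets rather than points, so $j=N-m$ is unbounded and the deduction does not apply. I know of no valid earlier proof of Theorem 1 for any $k\ge3$.

### What is new

The new step is the division into blocks, which turns a colouring directly into an injection $[n]\to[n-1]$. There is no descent on $n$, no renumbering and no extension rule. Colour classes are counted only within blocks of constant size, and this counting takes place outside the proof system. The only arithmetic in the reduction is a counter modulo a constant. As in [7], the claim is polynomial size. The degree we obtain is large, and we do not optimize it.

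For $k=2,3$, the only result we quote is the following, on which [7] also builds.

**Buss's theorem [2].** The formulas $\mathrm{PHP}^n_{n-1}$ have polynomial-size Frege proofs.

For $k\ge4$, which goes beyond [7], we also use the truth of Lovász's theorem on fewer than $k^4$ points, as [1] does.

Section 2 gives the argument, Section 3 writes it as a Frege proof, and Section 4 proves the base cases for $k=2,3$. Section 5 is independent of the others and shortens the lower-bound proofs of [7].

## 2. The argument

Put $t=k^4$. We need two facts about sets of at most $t$ points. The first uses the standard count for families without a common point, as in [1]. Sharper estimates appear in [8].

**Lemma 2.** Let $Z\subseteq[n]$ have $t$ points, and colour its $k$-subsets with fewer than $t$ colours. Then there are a nonempty colour class $\mathcal F$ and a point $x\in[n]$ such that every $k$-subset of $[n]\setminus\{x\}$ is disjoint from some member of $\mathcal F$.

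*Proof.* Let $\mathcal F$ be a largest class, so $|\mathcal F|>\frac1t\binom tk$. If no $x$ works, choose for each $x\in[n]$ a $k$-set $B_x$ that avoids $x$ and meets every member of $\mathcal F$. Every member of $\mathcal F$ contains some $a\in B_1$ and some $b\in B_a$, and $b\ne a$. There are at most $k^2$ such pairs, so

$$|\mathcal F|\le k^2\binom{t-2}{k-2}=\frac{k^3(k-1)}{t(t-1)}\binom tk\le\frac1t\binom tk,$$

a contradiction. ∎

**Lemma 3.** For $r<t$, a proper colouring of the $k$-subsets of an $r$-set uses at least $r-2k+2$ colours.

We prove this for $k=2,3$ in Section 4. For larger $k$ it is trivial when $r<2k$ and is Lovász's theorem otherwise.

Now suppose that the $k$-subsets of $[n]$ are properly coloured with $m$ colours. Call a colour a *star* if some point lies in every set of that colour, and call the least such point its *centre*. An unused colour is thus a star with centre 1.

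Let $R$ be the set of points that are not centres. Cut $R$, from left to right, into *blocks* of $t$ points. The last block may be *short*, that is, have fewer than $t$ points.

The pigeons are the $n$ points. The $n-1$ holes are the $m$ colours and the $2k-2$ *spare* holes $m+1,\dots,n-1$. A block *owns* the colours of its $k$-subsets. A short block also owns the spare holes.

1. **No block owns a star.** A set whose colour is a star contains the centre of that star, so it is not contained in $R$.
2. **No hole has two owners.** Sets in different blocks are disjoint, so they have different colours. At most one block is short.
3. **Every block $Z$ owns at least $|Z|$ holes.** For a short block this is Lemma 3. If a block of size $t$ owned fewer than $t$ colours, take $\mathcal F$ and $x$ from Lemma 2. No set avoiding $x$ could have the colour of $\mathcal F$. That colour would be a star, contrary to 1.

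Send each centre to a colour of which it is the centre. Send the points of each block to distinct holes owned by that block. This is an injection $[n]\to[n-1]$, a contradiction.

## 3. The argument as a Frege proof

Below, "derive" and "refute" refer to polynomial-size Frege derivations from (K1) and (K2). We use two routine devices. One is splitting into polynomially many cases. The other is *taking the first true formula*: from $\bigvee_i\varphi_i$ one derives that exactly one of the formulas $\varphi_i\wedge\bigwedge_{j<i}\neg\varphi_j$ holds.

First replace $X_{A,l}$ by $X_{A,l}\wedge\bigwedge_{j<l}\neg X_{A,j}$. Then (K1) and (K2) remain derivable, and we can also derive that no set has two colours.

### Centres

Define

$$S_{l,x}=\bigwedge_{B\not\ni x}\neg X_{B,l},\qquad C_{l,x}=S_{l,x}\wedge\bigwedge_{y<x}\neg S_{l,y},\qquad R_x=\bigwedge_{l\in[m]}\neg C_{l,x}.$$

Thus $C_{l,x}$ says that $x$ is the centre of $l$, and $R_x$ says that $x\in R$. For a spare hole $h$ put $C_{h,x}=\bot$.

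### Blocks

Let $\rho(x)$ be the number of points of $R$ below $x$, modulo $t$. To express it, take a balanced binary tree with leaves $1,\dots,n$. Give leaf $y$ the value 1 if $y<x$ and $R_y$ holds, and the value 0 otherwise. Add modulo $t$ up the tree. The formula saying that a node $v$ with children $v',v''$ has value $j$ is

$$M_{v,j}=\bigvee_{a+b\equiv j}(M_{v',a}\wedge M_{v'',b}).$$

Size grows by a constant factor per level, so the root formulas "$\rho(x)=j$" have polynomial size.

Working up the tree, we derive that each node has exactly one value and that $\rho(1)=0$. The trees for $x$ and $x+1$ differ only along the path from leaf $x$ to the root. Working up this path, we derive that $\rho(x+1)$ is $\rho(x)+1$ if $R_x$ holds and is $\rho(x)$ otherwise. Each step is an instance of a tautology of constant size. Chaining these recurrences gives:

> $(*)$ The value of $\rho$ is 0 at the first point of $R$, and it increases by 1 modulo $t$ from each point of $R$ to the next.

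For $Z\subseteq[n]$ with $1\le|Z|\le t$, let $I_Z$ be the interval $[\min Z,\max Z]$ if $|Z|=t$, and $[\min Z,n]$ otherwise. Define

$$\mathrm{Block}_Z=\big(\rho(\min Z)=0\big)\wedge\bigwedge_{x\in Z}R_x\wedge\bigwedge_{x\in I_Z\setminus Z}\neg R_x .$$

**(B1)** *We can derive $R_x\to\bigvee_{Z\ni x}\mathrm{Block}_Z$.*

Split on the value $j\in\{0,\dots,t-1\}$ of $\rho(x)$. By $(*)$, we can step back $j$ times in $R$ and reach a point where $\rho=0$. Let $Z$ consist of these $j$ points, $x$, and the next $t-1-j$ points of $R$, or as many as exist. Finding $Z$ takes at most $t$ nested case splits, each with at most $n+1$ cases.

**(B2)** *If distinct $Z,Z'$ intersect or are both short, we can refute $\mathrm{Block}_Z\wedge\mathrm{Block}_{Z'}$.*

The two intervals meet, so we may assume $\min Z'\in I_Z$. By $(*)$, the only point of $R\cap I_Z$ where $\rho=0$ is $\min Z$. Hence $\min Z=\min Z'$. The least point $y$ at which $Z$ and $Z'$ differ then lies in both intervals, and the two formulas disagree about $R_y$.

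### The substitution

A *pattern* is a pair $\gamma=(Z,c)$, where $Z\subseteq[n]$, $1\le|Z|\le t$, and $c:\binom Zk\to[m]$ is any map. Since $t$ is constant, there are polynomially many patterns. Put

$$E_\gamma=\mathrm{Block}_Z\wedge\bigwedge_{A\in\binom Zk}X_{A,c(A)} .$$

Let $O_\gamma$ consist of the values of $c$, together with the spare holes if $|Z|<t$. Call $\gamma$ *good* if $|O_\gamma|\ge|Z|$. For each good pattern fix an injection $f_\gamma:Z\to O_\gamma$. None of these choices depends on the propositional variables.

For $x\in[n]$ and $h\in[n-1]$, define

$$P_{x,h}=C_{h,x}\ \vee\bigvee_{\substack{\gamma=(Z,c)\text{ good}\\ x\in Z,\ f_\gamma(x)=h}}E_\gamma .$$

The three observations of Section 2 now read as follows.

**(1)** *If $l$ is a value of $c$, then from $E_\gamma$ we derive $\neg C_{l,y}$ and $\neg S_{l,y}$ for all $y$.*

Let $l=c(A)$. If $y\in A$, then $C_{l,y}$ contradicts $R_y$. If $y\notin A$, it contradicts $X_{A,l}$. Finally, if some $S_{l,y}$ held, the first true one would give some $C_{l,y}$.

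**(2)** *If $\gamma\ne\gamma'$ and $O_\gamma\cap O_{\gamma'}\neq\emptyset$, we can refute $E_\gamma\wedge E_{\gamma'}$.*

Write $\gamma'=(Z',c')$. If $Z=Z'$, some set has two colours. Otherwise, by (B2), we may assume that $Z$ and $Z'$ are disjoint and not both short. The common hole is then a colour, and a clause (K2) is violated.

**(3)** *If $\gamma$ is not good, we can refute $E_\gamma$.*

If $|Z|<t$, then $c$ is not proper by Lemma 3, so $E_\gamma$ violates a clause (K2). If $|Z|=t$, take $\mathcal F$ and $x$ from Lemma 2, and let $l$ be the colour of $\mathcal F$. For each $B\not\ni x$, the formula $E_\gamma$ and one clause (K2) give $\neg X_{B,l}$. This yields $S_{l,x}$, contrary to (1).

Note that Lemmas 2 and 3 only tell us which clauses to use. Their proofs are never formalized.

### Proof of Theorem 1

We derive the pigeonhole clauses for the formulas $P_{x,h}$.

*Every pigeon has a hole: $\bigvee_hP_{x,h}$.* If $R_x$ fails, some $C_{l,x}$ holds. If $R_x$ holds, then (B1) and (K1) give the disjunction of the $E_\gamma$ over all patterns with $x\in Z$. By (3), only good patterns remain. Each of these is a disjunct of $P_{x,f_\gamma(x)}$.

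*No hole has two pigeons: $\neg P_{x,h}\vee\neg P_{y,h}$ for $x\ne y$.* Split into cases by choosing one disjunct from each of $P_{x,h}$ and $P_{y,h}$.

- The formulas $C_{h,x}$ and $C_{h,y}$ are contradictory by definition.
- A $C$-disjunct and an $E$-disjunct are contradictory by (1), or trivially if $h$ is spare.
- For two disjuncts $E_\gamma$ and $E_{\gamma'}$ we have $\gamma\ne\gamma'$, because $f_\gamma$ is injective. So (2) applies.

Now substitute the polynomial-size formulas $P_{x,h}$ for the variables in Buss's proof of $\mathrm{PHP}^n_{n-1}$. This completes a polynomial-size Frege refutation of (K1) and (K2), and hence a polynomial-size proof of $\mathrm{Kneser}_{k,n}$. ∎

## 4. Proof of Lemma 3 for $k=2,3$

This section is ordinary combinatorics, and none of it enters the Frege proof. We identify a graph with its edge set and use one elementary fact.

> $(\dagger)$ If the edges of a graph meet pairwise, then they share a vertex or form a triangle.

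Indeed, given edges $uv$ and $uw$, an edge avoiding $u$ must be $vw$, and no fourth edge meets all three.

As in [3, 7], we show by induction on $r\ge2k-1$ that $r-2k+1$ intersecting families cannot cover the $k$-subsets of an $r$-set. The case $r=2k-1$ is trivial. If one family is empty or has a common point, delete the family and a point lying in all its members, and apply induction. So assume that $r\ge2k$ and that no family is of this kind.

For $k=2$, every family is a triangle by $(\dagger)$. Since $3(r-3)<\binom r2$, we are done.

For $k=3$ we use the following claim.

**Claim.** Let $d\ge3$. Let $G,H$ be nonempty graphs of maximum degree at most $d$ such that every edge of $G$ meets every edge of $H$. Then $|G|+|H|\le2d+1$.

*Proof.* Assume $|G|\ge|H|$. If $|H|=1$, then $|G|\le2d$. If $|H|\ge2$, then $|G|\le d+1$: only four pairs meet two disjoint edges, and a pair meeting both $uv$ and $uw$ contains $u$ or equals $vw$.

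It remains to exclude $|G|=|H|=d+1\ge4$. In that case each graph has two disjoint edges by $(\dagger)$, which forces the other to be a 4-cycle. But only two pairs meet every edge of a 4-cycle. ∎

Let $\mathcal F$ be one of our families of triples. We show that $|\mathcal F|\le\max(3r-7,\,17)$. This is a slightly weakened form of the bound $3r-8$ of [3, 5].

*Case 1: some pair $\{a,b\}$ meets every member.* At most $r-2$ members contain both points. The members containing just $a$, and those containing just $b$, leave two graphs on the other $r-2$ points. Both graphs are nonempty, since $\mathcal F$ has no common point. The Claim with $d=r-3$ gives

$$|\mathcal F|\le(r-2)+2(r-3)+1=3r-7.$$

*Case 2: every pair is disjoint from some member.* Then every pair lies in at most three members. Fix $T\in\mathcal F$. At most $1+3\cdot2=7$ members share two or more points with $T$. For $a\in T$, the graph

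$$G_a=\{U\setminus\{a\}:U\in\mathcal F,\ U\cap T=\{a\}\}$$

has maximum degree at most 3. It is nonempty because some member avoids $T\setminus\{a\}$. By the Claim, the sizes of any two of these three graphs sum to at most 7. Hence $|\mathcal F|\le7+\lfloor21/2\rfloor=17$.

So $r-5$ such families cannot cover all the triples. For $r=6$ and $r=7$, this is because $17<20$ and $34<35$. For $r\ge8$ we have $3r-7\ge17$ and

$$(r-5)(3r-7)<3(r-5)(r-2)\le\binom r3,$$

where the last inequality is equivalent to $(r-9)(r-10)\ge0$. ∎

## 5. The lower bounds

The other results of [7] are lower bounds. They also cover Schrijver's formulas, which keep only the clauses about *stable* sets, those with no two cyclically consecutive points.

Like [7], we use the known bounds for $\mathrm{PHP}^{m+1}_m$. It requires resolution size $2^{\Omega(m)}$ [4]. For each $d$ there is an $\varepsilon_d>0$ such that it requires depth-$d$ Frege size $\Omega(2^{m^{\varepsilon_d}})$ [9, 11].

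**Theorem 4 ([7]).** For fixed $k$, the Kneser and Schrijver formulas require resolution size $2^{\Omega(n)}$, and depth-$d$ Frege size $\Omega(2^{n^{\delta_d}})$ for some $\delta_d>0$.

*Proof.* Use Kneser's standard colouring $g(A)=\min(\min A,\,m+1)$. Two $k$-sets with the same value of $g$ intersect: either they have the same least point, or both lie among the last $2k-1$ points.

Hence substituting the variable $p_{g(A),l}$ for $X_{A,l}$ turns every clause (K1) or (K2) into a clause of $\mathrm{PHP}^{m+1}_m$. Both proof systems are closed under substituting variables for variables. So a refutation of any subset of the Kneser clauses gives a refutation of the pigeonhole clauses of no greater size or depth. Finally, $m=n-O(1)$. ∎

**Remark.** In [7], Theorem 4 is proved by iterating a substitution that maps the clauses for $(k+1,n)$ onto those for $(k,n-2)$. We do not need it, but it too has a short description. The underlying map goes back to Stahl [12].

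For a $(k+1)$-set $A$, let $\lambda$ be the largest point outside $A$. Let $\phi(A)\subseteq[n-2]$ consist of the $k$ smallest points of $A\cup\{\lambda\}$. Suppose $A,B$ are disjoint, say with $n\notin B$. The points of $\phi(B)=B\setminus\{\max B\}$ lie outside $A$ and below $\max B\le\lambda$, so $\phi(A)\cap\phi(B)=\emptyset$. Conversely, disjoint $k$-sets $C,D\subseteq[n-2]$ are the images of $C\cup\{n-1\}$ and $D\cup\{n\}$. So $X_{A,l}\mapsto X_{\phi(A),l}$ is the required substitution.

It also works for Schrijver's formulas. If $A$ is stable, then $\phi(A)=A\setminus\{\max A\}$ cannot contain both $1$ and $n-2$, so it is stable in $[n-2]$. Disjoint stable sets $C,D$ can be named so that $n-2\notin C$ and $1\notin D$, and then the two preimages above are stable.
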